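\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{Thom classes and Ganea towers of Borel fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Liu and Ramadoss proved that iterated joins with a homogeneous
odd-dimensional sphere give sharp homotopy decompositions of the
classifying space $BG$ of a compact connected Lie group, whose terms have
free cohomology over $H^*(BG,\Q)$. We give a short proof of their theorem.
The Thom isomorphism provides generators for the equivariant cohomology of
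a join, and these generators restrict to linearly independent classes.
This yields freeness, injectivity of the maps in the tower and an explicit
basis all at once. We also examine the accompanying assertion that the
spaces in the tower are rationally formal. We show that it is false in
general, and prove it when the first space of the tower is formal.
\end{abstract}

\maketitle

\section{Introduction}

The link between classifying spaces and the invariant theory of reflection
groups goes back to A.~Borel \cite{Bo53} and C.~Chevalley \cite{Ch55}. Let
$G$ be a compact connected Lie group with maximal torus $T$ and Weyl group
$W$, and put $V=\pi_1(T)\otimes\Q$. All cohomology in this paper has
rational coefficients.

\begin{thm}[Borel]\label{thm:borel}
The ring $R:=H^*(BG)$ is a polynomial algebra on finitely many generators
of even degree. Restriction to $BT$ identifies it with
$\Q[V]^W\subseteq\Q[V]=H^*(BT)$.
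\end{thm}

Between $\Q[V]^W$ and $\Q[V]$ lie the algebras of quasi-invariants of
O.~Chalykh and A.~Veselov \cite{CV90}. For $G=\mathrm{SU}(2)$, Yu.~Berest
and A.~C.~Ramadoss \cite{BR23} realized these algebras as cohomology
rings, by applying T.~Ganea's fiber-cofiber construction \cite{Ga65} to
the map $BT\to BG$. A relative version of this construction, suited to
groups of higher rank, was studied in Y.~Liu's thesis \cite{Liu23} and by
Berest, Liu and Ramadoss in \cite{BLR26}.

The relative version starts with two nonempty $G$-spaces $F$ and $F'$.
Let $G$ act diagonally on joins, and set
\[
F_0:=F,\qquad F_{m+1}:=F_m\ast F',\qquad
X_m:=EG\times_G F_m,\qquad Q_m:=H^*(X_m).
\]
The inclusions $F_m\subseteq F_{m+1}$ give a tower of spaces over $BG$:
\begin{equation}\label{eq:tower}
X_0\xrightarrow{\ \pi_0\ }X_1\xrightarrow{\ \pi_1\ }X_2
\longrightarrow\ \cdots\ \longrightarrow BG .
\end{equation}
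Our aim is to give a simple proof of the main theorem of \cite{BLR26}
(Theorem~1.4 there). Limits of graded objects are taken degreewise.

\begin{thm}[Berest--Liu--Ramadoss]\label{thm:main}
Let $F$ be a nonempty $G$-CW complex with $H^{\rm odd}(F)=0$ and
$k:=\dim_\Q H^*(F)<\infty$. Let $F'$ be $G$-homotopy equivalent to a
sphere $\bS^{2n-1}$ on which $G$ acts transitively. Then:
\begin{enumerate}
\item each $Q_m$ is a free $R$-module of rank $k$, and hence a graded
Cohen--Macaulay algebra;
\item each $\pi_m^*\colon Q_{m+1}\to Q_m$ is injective, and
$\varprojlim Q_m\cong R$;
\item the tower \eqref{eq:tower} is a sharp homotopy decomposition of
$BG$: the map $\hocolim X_m\to BG$ is a weak equivalence,
${\varprojlim}^i\,Q_m=0$ for all $i\ge1$, and the Bousfield--Kan spectral
sequence degenerates.
\end{enumerate}
\end{thm}

The proof in \cite[\S3.2]{BLR26} has three stages. For freeness, the
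spaces $F_m$ are split rationally into wedges of spheres, and the Serre
spectral sequence is applied at each level. For injectivity, the
cohomology of a fiber product over $BG$ is computed by the
Eilenberg--Moore spectral sequence; this is followed by a Mayer--Vietoris
argument and two applications of the snake lemma. Finally, the Gysin
sequence and an algebraic lemma give the formula $Q_m=R+\theta^mQ_0$,
where $\theta\in R$ is the Euler class of the sphere.

We replace the three stages by one observation. Suppose that $Q_m$ has an
$R$-basis $1,b_2,\dots,b_k$. The Thom isomorphism gives $k$
\emph{generators} of $Q_{m+1}$, and $\pi_m^*$ sends them to the
\emph{independent} elements $1,\theta b_2,\dots,\theta b_k$. So the
generators form a basis, and $\pi_m^*$ is injective. This requires no
rational homotopy theory, no computation for a fiber product, and no
information about the spaces $F_m$ with $m>0$.

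Applying the Thom isomorphism to a join is a known device in cohomological
index theory. The closest instance known to us is the proof of join
stability for subsets of lens spaces in \cite[Appendix~B]{GKPS}; see also
\cite[Lemma~2.25]{BBM26} on joins with spheres for compact connected
groups. The formula for $Q_m$ and its basis are due to \cite{BLR26}. What
we add is the argument that derives all of Theorem~\ref{thm:main} directly
from this device.

When Theorem~\ref{thm:main} is restated as \cite[Theorem~3.1]{BLR26}, it
comes with the further assertion that $F_m$ and $X_m$ are formal for
$m>0$. For $X_m$, this needs an additional hypothesis.

\begin{thm}\label{thm:formal}
Keep the assumptions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The space $F_m$ is formal for every $m>0$.
\item If $X_0$ is formal, then every $X_m$ is formal.
\item There is a finite simply connected complex $F$ with
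$H^{\rm odd}(F)=0$ such that, for any $G$ acting trivially on $F$ and any
$F'$ as above, none of the spaces $X_m$ is formal.
\end{enumerate}
\end{thm}

The argument for formality in \cite[\S3.2.6]{BLR26} treats a finite wedge
of even spheres as rationally elliptic, which fails already for
$\bS^2\vee\bS^2$. Part (2) shows that its conclusion is nevertheless
correct in the principal example $F=G/T$.

\subsection*{Organization of the paper}
Section~\ref{sec:joins} contains the whole proof of
Theorem~\ref{thm:main}. The rest of the paper concerns formality and is
not used in that proof. In Section~\ref{sec:rht}, we prove the first two
parts of Theorem~\ref{thm:formal}. In Section~\ref{sec:eg}, we discuss
flag manifolds and construct the example announced in the third part.

\section{Joins with homogeneous spheres}\label{sec:joins}

We work with compactly generated spaces and write $Y_{hG}=EG\times_GY$ and
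$H_G^*(Y)=H^*(Y_{hG})$. Joins preserve $G$-homotopy equivalences, so we
may assume that $F'$ is the sphere $S=\bS^{2n-1}$ itself. Thus
$S\cong G/H$ for a closed subgroup $H$. Let $D$ be the cone on $S$. It is
a $2n$-disc with a $G$-action fixing the vertex $0$.

We recall the Thom isomorphism theorem (see \cite[\S4.D]{Ha02}). An
orientable bundle $(E,E')\to B$ with fiber $(D,S)$ has a \emph{Thom
class}, that is, a class $u\in H^{2n}(E,E')$ restricting to a generator on
every fiber. For any such class, $f\mapsto f\cdot u$ is an isomorphism
$H^{*-2n}(B)\to H^*(E,E')$.

Since $BG$ is simply connected, the bundle $(D_{hG},S_{hG})\to BG$ is
orientable. We fix a Thom class $u\in H^{2n}_G(D,S)$. Its image
$\theta\in H^{2n}_G(D)=R^{2n}$ is the \emph{Euler class}.

\subsection{Main result}
Theorem~\ref{thm:main} follows by iterating the next statement.

\begin{prop}\label{prop:join}
Let $Y$ be a $G$-space such that $H_G^*(Y)$ has a homogeneous $R$-basis
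$1,b_2,\dots,b_k$. Then the inclusion $\iota\colon Y\to Y\ast S$ induces
an injective map
\[
\iota^*\colon H_G^*(Y\ast S)\longrightarrow H_G^*(Y),
\]
whose image is a free $R$-module with basis
$1,\theta b_2,\dots,\theta b_k$.
\end{prop}

\begin{proof}
By the Thom isomorphism, the long exact sequence of $(D,S)$ reads
\[
\cdots\longrightarrow R^{*-2n}\xrightarrow{\ \theta\ }R^*
\longrightarrow H_G^*(S)\longrightarrow\cdots .
\]
By transfer, $H_G^*(S)=H^*(BH)$ embeds in $H^*(BH_0)$, where $H_0$ is the
identity component of $H$. So all terms are concentrated in even degrees
by Theorem~\ref{thm:borel}, and the connecting maps vanish. Hence
\begin{equation}\label{eq:euler}
\theta\ne0\qquad\text{and}\qquad R\to H_G^*(S)\ \text{ is surjective.}
\end{equation}

The join $Y\ast S$ is obtained by attaching $Y\times D$ to $S$ along the
projection $Y\times S\to S$, and $\iota$ is the inclusion of
$Y\times\{0\}$. The projection onto $D$ therefore factors as
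\[
(Y\times D,\,Y\times S)\xrightarrow{\ q\ }(Y\ast S,\,S)
\xrightarrow{\ r\ }(D,S).
\]
Since $Y\times S$ has an invariant collar in $Y\times D$, the map $q$
induces an isomorphism on $H_G^*$ by excision. The class $q^*r^*u$ is a
Thom class for the disc bundle $(Y\times D)_{hG}\to Y_{hG}$. Let $\tau$ be
the $R$-linear composite
\[
H_G^{*-2n}(Y)\xrightarrow[\cong]{\ \cdot\,q^*r^*u\ }
H_G^*(Y\times D,Y\times S)\xrightarrow[\cong]{(q^*)^{-1}}
H_G^*(Y\ast S,S)\longrightarrow H_G^*(Y\ast S).
\]
As $u$ becomes $\theta$ in absolute cohomology, we have
\begin{equation}\label{eq:tau}
\tau(1)=\theta\cdot1,\qquad \iota^*\tau(f)=\theta f
\quad\text{for all } f\in H_G^*(Y).
\end{equation}

By the exact sequence of the pair $(Y\ast S,S)$, the image of $\tau$ is
the kernel of $H_G^*(Y\ast S)\to H_G^*(S)$. By \eqref{eq:euler}, it
follows that $H_G^*(Y\ast S)=R\cdot1+\operatorname{im}\tau$. Since
$\tau(1)\in R\cdot 1$, the elements
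\[
1,\ \tau(b_2),\ \dots,\ \tau(b_k)
\]
generate the $R$-module $H_G^*(Y\ast S)$. By \eqref{eq:tau}, the map
$\iota^*$ sends them to $1,\theta b_2,\dots,\theta b_k$. These are
linearly independent over $R$, because $R$ is a domain and $\theta\neq0$.
A linear map that sends a generating family to an independent family is
injective, and the latter family is a basis of its image.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The Serre spectral sequence of $F\to X_0\to BG$ has $E_2=R\otimes H^*(F)$,
which lies in even degrees. It therefore collapses, and a homogeneous
basis of $H^*(F)$ beginning with $1$ lifts to a homogeneous $R$-basis
$1,b_2,\dots,b_k$ of $Q_0$ (the Leray--Hirsch theorem,
\cite[Theorem~4D.1]{Ha02}).

Apply Proposition~\ref{prop:join} to $Y=F_0,F_1,F_2,\dots$ in turn. We
find that every $\pi_m^*$ is injective and that, inside $Q_0$,
\begin{equation}\label{eq:basis}
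Q_m\;=\;R\,\oplus\,R\,\theta^mb_2\,\oplus\cdots\oplus\,R\,\theta^mb_k
\;=\;R+\theta^mQ_0 .
\end{equation}
In particular, $Q_m$ is free of finite rank $k$ over the polynomial
algebra $R$, and so it is Cohen--Macaulay.

By \eqref{eq:basis}, we have $Q_m^j=R^j$ as soon as $2nm>j$. In each
degree the tower $\{Q_m\}$ is thus eventually constant. Hence
$\varprojlim Q_m=R$ and ${\varprojlim}^i\,Q_m=0$ for $i\ge1$. The
Bousfield--Kan spectral sequence \cite{BK72}, with
$E_2^{i,j}={\varprojlim}^i\,Q_m^j$, is concentrated in the column $i=0$
and degenerates.

Finally, each inclusion $F_m\to F_m\ast S$ factors, nonequivariantly,
through a cone on $F_m$. The telescope of the $F_m$ is therefore weakly
contractible. Its Borel construction is $\hocolim X_m$, which thus maps to
$BG$ by a weak equivalence. \qed

\begin{rmk}
Transitivity was used only to obtain \eqref{eq:euler}, and the exact
sequence of $(D,S)$ shows that \eqref{eq:euler} holds whenever
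$\theta\ne0$. So the theorem holds for any action on $\bS^{2n-1}$ with
nonzero Euler class. For instance, $\theta$ remains nonzero in $\Q[V]$,
and replacing $G$ by $T$ gives $H_T^*(F_m)=\Q[V]+\theta^mH_T^*(F)$.
\end{rmk}

\section{Rational homotopy types}\label{sec:rht}

Let $A(Z)$ be Sullivan's commutative differential graded algebra (cdga) of
polynomial forms on a space $Z$. The space is \emph{formal} if $A(Z)$ is
connected by quasi-isomorphisms to a cdga with zero differential. We use
the following facts from \cite{BG76}. Nonnegatively graded cdgas over $\Q$
form a model category in which the weak equivalences are the
quasi-isomorphisms and the fibrations are the surjections. Polynomial
algebras with zero differential are cofibrant. The functor $A$ takes
homotopy pushouts to homotopy pullbacks.

If $M$ is a cofibrant model of a formal space, then there is a
quasi-isomorphism $M\to H^*(M)$, because all cdgas are fibrant. Composing
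it with an automorphism of $H^*(M)$, we get a map of cdgas
\begin{equation}\label{eq:phi}
\varphi\colon M\to H^*(M)\quad\text{such that}\quad
\varphi(c)=[c]\ \text{ for every cocycle } c .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formal}\,(1) and (2)]
For $m>0$, the space $F_m=F_{m-1}\ast\bS^{2n-1}$ is the $2n$-fold
suspension of $F_{m-1}$. Suspensions are formal
\cite[Proposition~13.9]{FHT01}, which proves (1).

For (2), assume that $X_m$ is formal. Put $P=(F_m\times S)_{hG}$, so that
$X_{m+1}$ is the homotopy pushout of $X_m\leftarrow P\to S_{hG}$. Choosing
cocycles for the generators of $R$ gives a quasi-isomorphism $R\to A(BG)$,
which makes the forms on these spaces into $R$-algebras. Factor
$R\to A(X_m)$ as a cofibration $R\to M$ followed by a quasi-isomorphism,
and choose $\varphi\colon M\to Q_m$ as in \eqref{eq:phi}. The map
$\varphi$ is $R$-linear, since $R$ consists of cocycles.

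Let $v$ be an exterior generator of degree $2n-1$ with $dv=\theta$. There
is a commutative diagram of cdgas
\[
\begin{tikzcd}
A(X_m)\arrow[r] & A(P) & A(S_{hG})\arrow[l]\\
M\arrow[u]\arrow[r]\arrow[d,"\varphi"'] &
M\otimes\Lambda(v)\arrow[u]\arrow[d] &
R\otimes\Lambda(v)\arrow[u]\arrow[l]\arrow[d]\\
Q_m\arrow[r] & Q_m/\theta Q_m & R/\theta R\arrow[l]
\end{tikzcd}
\]
Here the upward maps send $v$ to a fixed primitive of $\theta$ in
$A(S_{hG})$ and to its pullback to $P$, and the downward maps send $v$ to
$0$. Multiplication by $\theta$ is injective on $Q_m$ by
\eqref{eq:basis}. Hence $Q_m$ maps onto $H^*(M\otimes\Lambda(v))$ with
kernel $\theta Q_m$. By the Gysin sequence of $P\to X_m$, it also maps
onto $H^*(P)$ with the same kernel. The middle vertical maps are therefore
quasi-isomorphisms. So are those on the right, by the same argument with
$R$ in place of $Q_m$.

It follows that $A(X_{m+1})$ is weakly equivalent to the homotopy pullback
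of the bottom row. Since $Q_m\to Q_m/\theta Q_m$ is surjective, this is
the ordinary pullback (compare \cite[\S2.1]{BLR26}). It has zero
differential, so $X_{m+1}$ is formal.
\end{proof}

\section{Examples}\label{sec:eg}

\subsection{Flag manifolds}
For $F=G/T$, the space $X_0\simeq BT$ has polynomial cohomology and is
therefore formal. Hence all the spaces $X_m$ are formal, and
\eqref{eq:basis} gives the relative quasi-invariants
$Q_m=\Q[V]^W+\theta^m\,\Q[V]$ of \cite{BLR26}. For $G=S=\mathrm{SU}(2)$,
these are the rank one quasi-invariants $\Q[s^2]+s^{2m}\Q[s]$ realized in
\cite{BR23}.

\subsection{A tower of nonformal spaces}
We now prove Theorem~\ref{thm:formal}\,(3). We use the standard
obstruction to formality given by Massey products \cite{DGMS75}. Here the
product is a fourfold one, and we write the computation out directly.

\subsubsection{Construction}
Take the free cdga on generators $a,b$ of degree $2$, $x,y$ of degree $3$
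and $z$ of degree $4$, with
\[
da=db=0,\qquad dx=a^2,\qquad dy=ab,\qquad dz=ay-bx .
\]
Let $L$ be its quotient by all elements of degree at least $7$. The odd
part of $L$ has basis $x,y,ax,bx,ay,by$, and its only cocycles are the
multiples of $ay-bx=dz$. Thus $H^{\rm odd}(L)=0$. Moreover,
\begin{equation}\label{eq:ideal}
dL\subseteq(a,b)\qquad\text{and}\qquad xy\notin(a,b),
\end{equation}
where $(a,b)$ is the ideal generated by $a$ and $b$.

A cdga with finite-dimensional cohomology, $H^0=\Q$ and $H^1=0$ is a model
of a finite simply connected complex (see
\cite[\S17 and Theorem~9.11]{FHT01}). Let $F$ be such a complex for $L$,
with the trivial $G$-action. Then $X_0=BG\times F$ has the model
$R\otimes L$.

\subsubsection{Nonformality}
Fix $m\ge0$ and put $t=\theta^m\neq0$. Represent the map $X_0\to X_m$ by a
surjection $\psi\colon M\to R\otimes L$, where $M$ is a cofibrant model of
$X_m$. By Theorem~\ref{thm:main} and \eqref{eq:basis}, neither cdga has
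odd cohomology, and $H^*(\psi)$ is injective with image containing $[ta]$
and $[tb]$. Since $\psi$ is surjective, coboundaries lift to coboundaries.
So there are cocycles $\alpha,\beta\in M$ with $\psi(\alpha)=ta$ and
$\psi(\beta)=tb$.

As $\psi(\alpha^2)=d(t^2x)$ and $H^*(\psi)$ is injective, we have
$\alpha^2=d\xi$ for some $\xi\in M$. The difference $\psi(\xi)-t^2x$ is a
cocycle of odd degree, hence a coboundary. After changing $\xi$ by a
coboundary, we may assume that $\psi(\xi)=t^2x$. In the same way we find
$\eta\in M$ with $d\eta=\alpha\beta$ and $\psi(\eta)=t^2y$. The element
$\alpha\eta-\beta\xi$ is a cocycle of odd degree, so it equals $d\zeta$
for some $\zeta\in M$.

Suppose that $X_m$ is formal, and choose $\varphi$ as in \eqref{eq:phi}.
After subtracting a cocycle from $\zeta$, we may assume that
$\varphi(\zeta)=0$. Also $\varphi(\xi)=0$, since $\xi$ has odd degree. The
element $\omega:=\xi\eta-\alpha\zeta$ then satisfies
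\[
d\omega=\alpha^2\eta-\xi\alpha\beta-\alpha(\alpha\eta-\beta\xi)=0,
\qquad [\omega]=\varphi(\omega)=0 .
\]
Hence $\psi(\omega)$ is a coboundary, and so it lies in $R\otimes(a,b)$ by
\eqref{eq:ideal}. On the other hand,
$\psi(\omega)=t^4xy-ta\,\psi(\zeta)$, and $t^4xy\notin R\otimes(a,b)$,
again by \eqref{eq:ideal}. This contradiction shows that $X_m$ is not
formal. \qed

\end{document}
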